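\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\diET}{\mathrm{diET}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\zero}{\texttt{0}}
\newcommand{\one}{\texttt{1}}

\title{Why is String Reconstruction using de Bruijn Graphs Hard,\\
and When is it Not? Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strings with a prescribed collection of length-$k$ substrings are the Eulerian
trails of a de Bruijn graph $G$ of order $k$. If we also know roughly where each
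substring lies, then each of the $m$ edges of $G$ comes with an interval of at most
$w$ admissible positions, and we face the following question:
\begin{center}
\emph{Does some Eulerian trail of $G$ traverse every edge within its interval?}
\end{center}
The central theorem of Bals et al.~[ESA 2025] states that, over an alphabet $\Sigma$
of constant size, this can be decided in $\BigO(m\cdot\lambda^{\frac{w}{k-1}+1})$
time, where $\lambda=\min(|\Sigma|^{k-1},2w-1)$. We give a short, self-contained
proof. The algorithm is backtracking with occasional removal of duplicates, and the
analysis consists of two elementary counts. They give the stated exponent without
rounding, and they also show that the problem is in $\FPT$ when parametrized by
$w/k$ alone. We further give a short proof of the accompanying theorem of Bals et
al.\ that the problem is $\NP$-complete for $|\Sigma|=2$.
\end{abstract}

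\section{Introduction}\label{sec:intro}

In \emph{genome assembly}, a long string has to be recovered from short fragments.
A standard model is the \emph{de Bruijn graph} (dBG) of order $k$~\cite{PTW01}. Its
nodes are the length-$(k-1)$ substrings of the fragments. Its edges are their
length-$k$ substrings, each directed from its length-$(k-1)$ prefix to its
length-$(k-1)$ suffix. Every Eulerian trail spells a possible reconstruction. In
data privacy, the same ambiguity is used to hide a string~\cite{BCFLP20}.

In both settings, one may know an interval of positions for every length-$k$
substring. Deciding whether an Eulerian trail obeys these intervals is the $\diET$
problem; it is called $\diET[w]$ when parametrized by the maximum interval length
$w$ (see Section~\ref{sec:prelim}). Hannenhalli et al.~\cite{HFLSP96} introduced
the problem and proved it $\NP$-complete on directed graphs. Ben-Dor et
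al.~\cite{BPSS02} did so on dBGs over four letters, and Bals, van Krieken, Pissis,
Stougie, and Verbeek~\cite{BKPSV25} reduced the alphabet to two letters:

\begin{restatable}[\cite{BKPSV25}]{theorem}{thmHard}\label{thm:hard}
On de Bruijn graphs over a binary alphabet, $\diET$ is $\NP$-complete.
\end{restatable}

On the positive side, a dynamic program of Ben-Dor et al.~\cite{BPSS02}, found
again by Bumpus and Meeks~\cite{BM23} for temporal graphs, takes
$\BigO(m\cdot w^{1.5}4^w)$ time on a graph with $m$ edges. The central result of
Bals et al.\ is that dBGs admit an exponentially better bound:

\begin{restatable}[\cite{BKPSV25}]{theorem}{thmMain}\label{thm:main}
On de Bruijn graphs of order $k$ over an alphabet $\Sigma$ with
$|\Sigma|=\BigO(1)$, the $\diET[w]$ problem can be solved in
$\BigO(m\cdot\lambda^{\frac{w}{k-1}+1})$ time, where
$\lambda\coloneqq\min(|\Sigma|^{k-1},2w-1)$.
\end{restatable}

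We give short proofs of both theorems. The proof of Theorem~\ref{thm:main} uses no
outside result. That of Theorem~\ref{thm:hard} uses only Euler's criterion and the
hardness of Hamiltonian path. As a by-product, we improve the parameter
$w\log w/k$ of~\cite{BKPSV25} to $w/k$ (Corollary~\ref{cor:ratio}).

\subparagraph{Overview of Hardness Techniques.}
We keep the plan of~\cite{BKPSV25}: reduce from Hamiltonian path to a complete dBG,
forcing the words for nodes to occur early and the words for non-edges to occur
late. We give every node two \emph{different} words of the non-overlapping code of
Gilbert~\cite{Gil60} and Levenshtein~\cite{Lev70}. No codeword is then used twice,
so the intended trail is a simple path, and the analysis of shortest paths becomes
a tiling argument. Deleting a path can disconnect a dBG (take
$\texttt{10}\to\texttt{00}\to\texttt{01}$), so we check that ours does not, by the
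usual device of steering towards the all-zero node.

\subparagraph{Overview of Algorithmic Techniques.}
Three ideas come from earlier work. At most $2w-1$ edges compete for one position,
and only the last $w$ edges of a partial solution affect its
future~\cite{BPSS02,BM23}. Moreover, a trail in a dBG is determined by samples taken
about $k$ steps apart~\cite{BKPSV25}. The difficulty is that
Theorem~\ref{thm:main} leaves no room for further factors polynomial in $w$.

Bals et al.\ define a layered auxiliary graph through sampled nodes, characterize
its reachable part by induction, and traverse it implicitly in constant time per
edge. We need none of these steps. We backtrack in $G$ itself and remove duplicates
only once every $\lfloor k/3\rfloor$ steps, so we can afford to write states out in
full, and correctness is immediate. For the running time, we compare all partial
solutions with one fixed solution. This shows that every overhead is polynomial in
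$w/k$ (Lemma~\ref{lem:short}), and that sampling from the middle outwards saves a
factor exponential in $w/k$ (Lemma~\ref{lem:long}).

This also takes care of rounding. The count in~\cite[Section~4]{BKPSV25} gives
$(2w-1)^{\lceil w/(k-1)\rceil+1}$ states per layer, which can exceed the bound
needed for Theorem~\ref{thm:main} by a factor of order $w$. We prove the theorem as
stated.

\subparagraph{Other Related Work.}
Lemma~\ref{lem:short} uses a standard dichotomy from string algorithms: a string
either has well-separated occurrences, or it is periodic and can be anchored where
its period breaks. See, e.g., Kempa and Kociumaka~\cite{KK19}, who also use
periodicity to bound the number of long branching repeats~\cite{KK20}. For
enumerating Eulerian trails without intervals, see Bals, Pissis, and
Tinca~\cite{BPT26}.

\subparagraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:hard} and~\ref{sec:fpt}
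prove Theorems~\ref{thm:hard} and~\ref{thm:main}, respectively, and can be read
independently.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]\coloneqq\{a,\dots,b\}$, $[b]\coloneqq[1,b]$, and
$\sigma\coloneqq|\Sigma|$. A dBG $G=(V,E)$ of order $k\ge2$ has
$V\subseteq\Sigma^{k-1}$ and $E\subseteq\Sigma^k$. Hence
$m\coloneqq|E|\le\sigma^k$, and all out-degrees are at most $\sigma$. As in the two
theorems of~\cite{BKPSV25}, there are no parallel edges; we do not treat the
multigraph variant discussed in their appendix. A \emph{trail} is a walk without
repeated edges, and it is \emph{Eulerian} if it has $m$ edges. A trail
$e_1\dots e_\ell$ \emph{spells} the string of length $\ell+k-1$ in which $e_i$
occurs at position $i$, and this string determines the trail.

\begin{definition}
An \emph{interval function} $c$ assigns an interval $c(e)\subseteq[m]$ to every
edge $e$, and $e$ is \emph{available} at the time steps in $c(e)$. The
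\emph{interval width} is $w\coloneqq\max_e|c(e)|\le m$. An \emph{$[a,b]$-trail} is
a trail $e_ae_{a+1}\dots e_b$ in which every $e_t$ is available at $t$.
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Problem.} $\diET$ (with parameter $w$: $\diET[w]$)\\[2pt]
\textbf{Given:} A directed graph $G$ with $m$ edges and an interval function $c$.\\
\textbf{Decide:} Does $G$ have a $[1,m]$-trail?
\end{minipage}}
\end{center}

We call a $[1,m]$-trail a \emph{solution}. An integer $p\ge1$ is a \emph{period} of
a string $X$ if $X[i]=X[i-p]$ whenever $p<i\le|X|$. If $X$ has two occurrences at
distance $p$ in some string, then $p$ is a period of $X$. Running times refer to the
word RAM, with $G$ given by adjacency lists.

\section{NP-hardness}\label{sec:hard}

\thmHard*

We reduce from the $\NP$-complete problem of deciding whether a directed graph $D$
on $n\ge2$ nodes has a Hamiltonian path~\cite{Karp72}.

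\subparagraph{Construction of the dBG.}
Let $\ell\coloneqq\lceil\log_2n\rceil+2$. A \emph{codeword} is a string
$\zero^\ell\one x\one$ with $x\in\{\zero,\one\}^{\ell-1}$. In any string,
\begin{equation}\label{eq:code}
\text{occurrences of codewords that start at different positions are disjoint.}
\end{equation}
Indeed, a codeword ends in $\one$ and contains $\zero^\ell$ only as its prefix, so
no other occurrence of $\zero^\ell$ can start inside it. Choose $2n$ distinct
codewords $A_v,B_v$, two for every node $v$ of $D$. Let $k\coloneqq2(2\ell+1)$ be
the length of two codewords, and let $G$ be the complete dBG with edge set
$\{\zero,\one\}^k$. It has $m=2^k=\BigO(n^4)$ edges.

\subparagraph{Construction of the Interval Function.}
Let $\tau\coloneqq(n-1)k+1<m$, so that the first $\tau$ edges of a trail spell $nk$
letters. Set $c(A_vB_v)\coloneqq[1,\tau]$ for every $v$, and
$c(B_uA_v)\coloneqq[\tau+1,m]$ whenever $uv$ is not an edge of $D$. Every remaining
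edge gets $[m]$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A solution certifies membership in $\NP$, and $(G,c)$ is built in polynomial time.

Suppose that $(G,c)$ has a solution. Its first $nk$ letters contain the $n$ words
$A_vB_v$, each of length $k$. By~\eqref{eq:code}, their occurrences are disjoint, so
these letters read
\begin{equation}\label{eq:tiling}
X=A_{v_1}B_{v_1}\,A_{v_2}B_{v_2}\cdots A_{v_n}B_{v_n}
\end{equation}
for some ordering $v_1,\dots,v_n$ of the nodes of $D$. Every edge
$B_{v_i}A_{v_{i+1}}$ is traversed by time $\tau$, so $v_1\dots v_n$ is a Hamiltonian
path.

Conversely, given a Hamiltonian path $v_1\dots v_n$, define $X$
by~\eqref{eq:tiling}. Every length-$(k-1)$ substring of $X$ contains a whole
codeword, which by~\eqref{eq:code} occurs only once in $X$. So $X$ is spelled by a
path $P$ with no repeated node. By construction, $P$ is a $[1,\tau]$-trail, and all
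edges outside $P$ are available throughout $[\tau+1,m]$. It remains to extend $P$ to
an Eulerian trail. Every node of $G$ has in- and out-degree two. Hence, by Euler's
criterion~\cite{Hie73}, it suffices that the graph $G-P$, obtained by deleting the
edges of $P$, is weakly connected.

In any weak component of $G-P$, pick a node $y$ with the most trailing zeros, and
suppose that $y\ne\zero^{k-1}$. The edge $y\zero$ leads to a node with more trailing
zeros, so it lies on $P$. Thus $y\zero$ occurs in $X$, and $y$ contains a codeword.
Every node keeps an incoming edge in $G-P$, so we can walk backwards from $y$,
removing one last letter per step, to a node ending in $\zero^\ell$. By its choice,
$y$ also ends in $\zero^\ell$. But then $X$ contains $\zero^{\ell+1}$, which it does
not. Hence every weak component contains $\zero^{k-1}$.
\end{proof}

\section{FPT by Interval Width}\label{sec:fpt}

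\thmMain*

If $k=2$, then $m=\BigO(1)$, and if $w\le1$, there is at most one order of the edges
to check. So let $k\ge3$ and $w\ge2$, and set
\[
h\coloneqq\lfloor k/3\rfloor,\qquad q\coloneqq 2+w/k,\qquad
\mu\coloneqq\min(\sigma^k,2w-1)\ge2 .
\]

\subparagraph{The Algorithm.}
The \emph{state} of a $[1,t]$-trail is the sequence of its last $\min(t,w)$ edges.
Its earlier edges are no longer available after time $t$, so the trail and its state
have exactly the same extensions.

We start with the states at time $1$, which are the edges available at $1$, and
proceed in rounds. Given the states at time $t<m$, let $\ell\coloneqq\min(h,m-t)$.
We extend every state by $\ell$ edges in all possible ways, by backtracking over
available, unused edges. We keep the last $\min(t+\ell,w)$ edges of every result and
remove duplicates. This yields exactly the states at time $t+\ell$. We accept if
there is a state at time $m$, that is, if there is a solution.

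\subparagraph{Counting the States.}
It suffices to bound the running time on \textsf{YES}-instances, since we can stop
and reject as soon as that bound is exceeded. So fix a solution $f_1\dots f_m$, for
the analysis only. As $f_x$ is available at $x$, every edge available at $t$ lies in
\[
C(t)\coloneqq\{f_x : x\in[m],\ |x-t|<w\},\qquad\text{and}\qquad |C(t)|\le\mu .
\]
The first lemma advances $k$ edges at a time.

\begin{lemma}\label{lem:long}
If $jk+1\le w$ for an integer $j\ge0$, then the number of $[t,t+jk]$-trails is
$\BigO\bigl(\mu^{\frac wk+1}(7/8)^{\frac{w}{2k}}\bigr)$.
\end{lemma}

\begin{proof}
The edges at times $t,t+k,\dots,t+jk$ concatenate to the spelled string, so these
$j+1$ \emph{samples} determine the trail. Each has at most $\mu$ possible values.

We choose the samples from the middle outwards. Remove $k$ edges from both ends of
the trail, and repeat this as long as it leaves at least $w/2$ edges. What remains
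has $ik+1$ edges for some $i<\frac{w}{2k}+2$, and can be chosen in at most
$\mu^{i+1}$ ways. Each removal is undone by choosing two samples, at times $a<b$
with $b-a<w$. At least $w/2$ edges between these times are already known. They
cannot be used again, and they all lie in $C(a)\cup C(b)$, as this set contains
every $f_x$ with $a-w<x<b+w$. So the numbers of options for the two samples have sum
at most $2\mu-w/2\le7\mu/4$, and hence product at most $(7\mu/8)^2$. The number of
trails is thus at most
\[
\mu^{i+1}(7\mu/8)^{j-i}=\mu\,(8/7)^i\,(7\mu/8)^j
\le\mu\,(8/7)^{\frac{w}{2k}+2}\,(7\mu/8)^{\frac wk}.\qedhere
\]
\end{proof}

The second lemma shows that shorter steps are much cheaper.

\begin{lemma}\label{lem:short}
For $1\le\ell\le h$, every non-empty $[a,t]$-trail extends to $\BigO(q^2)$ different
$[a,t+\ell]$-trails.
\end{lemma}

\begin{proof}
Let $X$ be the last $2h$ letters spelled by the given trail, and let $p$ be the
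smallest period of $X$. Consider an extension by edges $g_1,\dots,g_\ell$. Since
$3h\le k$, every $g_i$ ends in $X$ followed by the first $i$ new letters. In
particular, $g_\ell$ determines the extension. Every $g_i$ occurs in the string $Y$
spelled by the edges $f_x$ with $t-w<x<t+h+w$. This string does not depend on the
extension, and $|Y|\le2w+h+k=\BigO(qh)$.

If $p>h$, the occurrences of $X$ in $Y$ are more than $h$ apart, so there are
$\BigO(q)$ of them. As $g_\ell$ ends $\ell$ letters after one of them, there are
$\BigO(q)$ extensions.

Now let $p\le h$. At most one extension continues the period $p$ throughout. In any
other, let the $i$-th new letter be the first to violate it. Call a position $y$ a
\emph{break} if $Y[y]\ne Y[y-p]$, while $Y[y']=Y[y'-p]$ for all
$y'\in[y-h,y-1]$. Breaks are more than $h$ apart, so there are $\BigO(q)$ of them.
We choose $g_i$, then $i$, then $g_\ell$:
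\begin{itemize}
\item The edge $g_i$ ends at a break of $Y$, which leaves $\BigO(q)$ choices.
\item Before $g_i$, the extension follows the fixed walk that continues the period
$p$. A trail leaves a node at most $\sigma$ times, so $g_i$ is taken at one of the
first $\sigma$ visits of this walk to the start node of $g_i$. This leaves at most
$\sigma$ choices for $i$.
\item The edge $g_\ell$ ends $\ell-i$ letters after a break of $Y$, which leaves
$\BigO(q)$ choices.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the maximum number of states at one time step. The states at time $t$
have $\min(t,w)=jk+1+r$ edges, where $0\le r\le k-1\le4h$. Apply
Lemma~\ref{lem:long} to the first $jk+1$ edges, and Lemma~\ref{lem:short} at most
four times to the rest. This gives
\[
N=\BigO\bigl(q^8\,(7/8)^{\frac{w}{2k}}\,\mu^{\frac wk+1}\bigr).
\]

Consider one state in a round of $\ell$ steps. We mark its edges in a global array,
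backtrack, and unmark them. By Lemma~\ref{lem:short}, the search tree has
$\BigO(q^2)$ nodes on each level, and each node takes $\BigO(\sigma)=\BigO(1)$ time.
A new state is given by its first edge and fewer than $w$ choices among at most
$\sigma$ outgoing edges. With one trie per first edge, we store it, or recognize it
as a duplicate, in $\BigO(w)$ time. So the round takes $\BigO(Nq^2(\ell+w))$ time.

There are at most $m/h+1$ rounds, so the terms $\ell+w$ add up to at most
$m+w(m/h+1)=\BigO(qm)$. The total time is therefore
\[
\BigO(mq^3N)=\BigO\bigl(m\cdot q^{11}(7/8)^{\frac{w}{2k}}\cdot\mu^{\frac wk+1}\bigr)
=\BigO\bigl(m\cdot\mu^{\frac wk+1}\bigr),
\]
because $(2+x)^{11}(7/8)^{x/2}$ is bounded for $x\ge0$. Finally,
$\mu\le\sigma\lambda$ and
$\mu^{1/k}=\min(\sigma,(2w-1)^{1/k})\le\lambda^{1/(k-1)}$, so
$\mu^{\frac wk+1}\le\sigma\lambda^{\frac{w}{k-1}+1}$.
\end{proof}

\subparagraph{Generalizations.}
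Using short steps only, we can remove the factor $\log w$ from the parameter.

\begin{corollary}\label{cor:ratio}
On de Bruijn graphs of order $k$ with $|\Sigma|=\BigO(1)$, the $\diET$ problem can be
solved in $mw\cdot q^{\BigO(q)}$ time, where $q=2+w/k$. It is thus in $\FPT$ when
parametrized by $w/k$, and it takes $\BigO(mw)$ time whenever $w=\BigO(k)$.
\end{corollary}

\begin{proof}
Choose the first edge of a state in at most $\mu<2w$ ways, and apply
Lemma~\ref{lem:short} at most $\lceil w/h\rceil=\BigO(q)$ times. This gives
$N\le w\cdot q^{\BigO(q)}$ in the running time $\BigO(mq^3N)$.
\end{proof}

The optimization and counting versions for dBGs in~\cite{BKPSV25} follow as well.

\begin{corollary}
Suppose that traversing an edge $e$ at time $t\in c(e)$ has a given integer cost,
and that arithmetic operations take unit time. Then we can find a min-cost solution,
and count the min-cost solutions, within the time bounds of Theorem~\ref{thm:main}
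and Corollary~\ref{cor:ratio}.
\end{corollary}

\begin{proof}
With every state at time $t$, store the minimum cost of a $[1,t]$-trail having that
state, the number of trails attaining it, and the previous state and last extension
of one of them. Trails with the same state have the same extensions, at the same
additional costs. So when two duplicates meet, we keep the cheaper one, and in case
of a tie we add their counts. We combine the states at time $m$ in the same way.
\end{proof}

\end{document}
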